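\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hyp}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rs}{r_{\star}}
\newcommand{\uno}[1]{\mathbf{1}_{\{#1\}}}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of the sharp approximations and hitting time asymptotics
for stochastic invasion processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
One advantageous mutant is placed in a resident population whose size is of
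order $K$. Bansaye, Erny and M\'el\'eard showed that its progeny is equivalent
first to a branching process and then to the solution of a differential
equation. They deduced the hitting times of mesoscopic and macroscopic levels
up to a vanishing error. We give a short proof of the hitting time theorem and
of both approximations. The idea is to divide the squared deviation of the
residents by the mutant density, or by its exponential growth factor. The growth
of this denominator acts as a restoring force, so hyperbolic and partially
hyperbolic equilibria are handled by the same computation and no linearization
theorem is needed. The proof also improves the error bounds and extends the
branching approximation to all levels $o(K)$.
\end{abstract}

\noindent\emph{MSC:} 60J27, 60J80, 92D25.\\
\emph{Keywords:} invasion, birth and death process, branching approximation,
Lyapunov function, hitting times.

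\section{Introduction and main results}\label{sec:intro}

How long does the progeny of one advantageous mutant, or of one infected
individual, take to reach a given size in a large population? The usual picture
goes back to Whittle \cite{Whittle} and Kendall \cite{Kendall} for epidemics, and
it underlies Champagnat's work \cite{Champagnat} on adaptive dynamics. The
invaders multiply like a branching process while they are rare, and they follow
a differential equation once they are numerous. Bansaye, Erny and M\'el\'eard
\cite{BEM} made this picture sharp in a model that covers both applications. The
purpose of this note is to prove their results in a simpler way.

The model has a scale parameter $K\ge1$. At time $t$ there are $N^K_R(t)$
residents and $N^K_M(t)$ mutants, with densities $X^K=(X^K_R,X^K_M)=N^K/K$. For
$\bullet\in\{R,M\}$,
\begin{align}
N^K_\bullet(t)=N^K_\bullet(0)
&+\int_{[0,t]\times\R_+}\uno{u\le N^K_\bullet(s-)\,b_\bullet(X^K(s-))}\,\N^b_\bullet(ds,du)\nonumber\\
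&-\int_{[0,t]\times\R_+}\uno{u\le N^K_\bullet(s-)\,d_\bullet(X^K(s-))}\,\N^d_\bullet(ds,du).
\label{eq:model}
\end{align}
The four driving measures are Poisson point measures with intensity $ds\,du$
relative to one filtration $(\mathcal F_t)$, and $N^K(0)$ is
$\mathcal F_0$-measurable. The two measures of each type are independent.
Measures of different types may be dependent, as they are in the SIR epidemic.
We put $F_\bullet=b_\bullet-d_\bullet$ and $G_\bullet(x)=x_\bullet F_\bullet(x)$,
and we let $\phi=(\phi_R,\phi_M)$ be the flow
\[
\partial_t\phi(x,t)=G(\phi(x,t)),\qquad \phi(x,0)=x .
\]

The invasion starts near an equilibrium $x^\star=(x^\star_R,0)$, where the
mutants have rates $b_\star=b_M(x^\star)$ and $d_\star=d_M(x^\star)$, with
$\rs=b_\star-d_\star>0$. Freezing the rates at these values gives the branching
process
\[
Z(t)=1+\int_{[0,t]\times\R_+}\uno{u\le b_\star Z(s-)}\,\N^b_M(ds,du)
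-\int_{[0,t]\times\R_+}\uno{u\le d_\star Z(s-)}\,\N^d_M(ds,du).
\]
We use the following classical facts (see \cite[Chapter III]{AN} and
\cite[Theorem 1]{Durrett}). The martingale $W(t)=e^{-\rs t}Z(t)$ is bounded in
$L^2$, so $\overline W=\sup_tW(t)$ is square integrable. Its limit $W$ has the
law
\begin{equation}\label{eq:lawW}
\frac{d_\star}{b_\star}\,\delta_0(dw)
+\Big(\frac{\rs}{b_\star}\Big)^2e^{-\rs w/b_\star}\uno{w>0}\,dw ,
\end{equation}
and $\{W>0\}$ is almost surely the event that $Z$ survives.

\medskip
The main theorem concerns the times $T^K_M(n)=\inf\{t\ge0:N^K_M(t)\ge n\}$. Start
from one mutant, and let $\zeta_K\to\infty$ with $\zeta_K/K\to v$, where $v\ge0$
lies in the initial growth phase of the flow. Then
\[
T^K_M(\zeta_K)-\frac1{\rs}\log\frac{\zeta_K}{W}\longrightarrow\tau(v)
\qquad\text{in probability on }\{W>0\},
\]
where $\tau$ is deterministic and continuous, and $\tau(0)=0$. This is
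Theorem~4.1 of \cite{BEM} and Theorem~\ref{thm:hit} below. We derive it from the
two approximation theorems of \cite{BEM}, which we also prove, with better
bounds.

The first one says that $N^K_M/Z$ stays close to $1$. It is proved in \cite{BEM}
up to levels $o(K/\log K)$ or $o(K/(\log K)^2)$, according to whether the
resident equilibrium is exponentially stable or not. Theorem~\ref{thm:branch}
reaches all levels $o(K)$ in both cases. It follows from computing the drifts of
\[
e^{-\rs t}\big(X^K_R(t)-x^\star_R\big)^2\qquad\text{and}\qquad
e^{-\rs t}\,\big|N^K_M(t)-Z(t)\big| .
\]

The second one, Theorem~\ref{thm:dyn}, says that $X^K_M/\phi_M$ stays close to
$1$ up to macroscopic levels, provided that the initial number of mutants is
large. It follows from computing the drift of
\begin{equation}\label{eq:Vintro}
\frac{(X^K_R-\phi_R)^2}{\phi_M}+\Big(\frac{X^K_M}{\phi_M}-1\Big)^2 .
\end{equation}
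The denominator of the first term does two things. Its growth damps the resident
error, even when the residents have no restoring force of their own. It also
makes the interaction between the two errors of order $\sqrt{\phi_M}$, and the
integral of $\sqrt{\phi_M}$ over the whole invasion is bounded. Gronwall's lemma
therefore loses only a constant on a time interval of length of order $\log K$.
The same inequality, applied to two solutions of the differential equation,
constructs $\tau$.

These computations replace the following parts of \cite{BEM}: the splitting of
$N^K_M$ and $Z$ into common and residual populations, the comparison with
branching processes with immigration, the separate treatment of the two kinds of
equilibria, the additional step for the macroscopic phase, and the linearization
theorems of Hartman--Grobman and Takens. Apart from the facts about $W$ recalled
above, we need only It\^o's formula for Poisson integrals, optional stopping and
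Gronwall's lemma.

\medskip
Several ingredients come from earlier work. From \cite{BEM} we keep the coupling
with $Z$, the use of the ratio $X^K_M/\phi_M$, and the device of bounding time
integrals through the exponential growth of $\phi_M$. Our Lemmas~\ref{lem:exit}
and~\ref{lem:times} are variants of Lemmas~3.3 and~4.4 there, and we prove them
in full. The two stages of an invasion had previously been joined by means of
exact couplings in \cite{BR,BHKK}; see also \cite{BD}. For a single type, Barbour,
Chigansky and Klebaner \cite{BCK} gave a simpler argument. Like ours, it switches
approximations at a deterministic time and then estimates a squared distance to
the flow, in their case without a weight. Our estimate of $|N^K_M-Z|$ is a
discrete form of the Yamada--Watanabe argument, which was used in \cite{BCHK} to
compare a diffusion with its linearization. Stopping a process when it leaves a
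tube around the flow is standard \cite{DN}, and the idea of choosing a distance
for which the flow hardly expands is developed in \cite{Bansaye}. We have not
seen the weighting \eqref{eq:Vintro} used for this problem. The recent paper
\cite{BBEG} treats a one-type model with $\rs=0$, a regime that we do not
consider.

\paragraph*{Assumptions.}
The standing hypotheses are those of \cite{BEM}, and they hold throughout.

\begin{hyp}\label{hyp:rates}
The rates $b_R,d_R,b_M,d_M:\R_+^2\to\R_+$ are of class $C^2$. The point
$x^\star=(x^\star_R,0)$ satisfies $x^\star_R>0$, $F_R(x^\star)=0$,
$\partial_RF_R(x^\star)\le0$ and $\rs=F_M(x^\star)>0$.
\end{hyp}

The process may explode, and an explosion counts as an infinite deviation in
every estimate below. All computations are stopped when $X^K$ leaves a compact
set.

\paragraph*{Notation.}
\begin{itemize}
\item We write $|x|=|x_R|+|x_M|$, and $\partial_R,\partial_M$ for the partial
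derivatives. Constants $C$ depend only on the model, constants $C_v$ depend also
on $v$, and both may vary between occurrences. In proofs we often omit the
superscript $K$.
\item Since $\partial_RG_R(x^\star)=x^\star_R\,\partial_RF_R(x^\star)\le0$, we can
fix $0<\rho<\min(1,x^\star_R)$ such that
\begin{equation}\label{eq:B}
F_M\ge\frac{\rs}2\quad\text{and}\quad\partial_RG_R\le\frac{\rs}4
\qquad\text{on }B=\{x\in\R_+^2:|x-x^\star|\le\rho\}.
\end{equation}
\item A process $Y$ has \emph{drift} $a$ if $Y-\int_0^\cdot a(s)\,ds$ is a local
martingale. If $Y\ge0$ and $a\le g$ before a stopping time $\sigma$, with
$g\ge0$, then localization and Fatou's lemma give
\begin{equation}\label{eq:dynkin}
\E\,Y(t\wedge\sigma)\le\E\,Y(0)+\E\int_0^{t\wedge\sigma}g(s)\,ds .
\end{equation}
We only compute drifts of functions of $(t,N_R)$, of functions of $(t,N_M,Z)$,
and of sums of these. The dependence between the measures of different types
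therefore plays no role.
\end{itemize}

\section{Comparison with the branching process}\label{sec:branch}

Here the invasion starts from one individual.

\begin{hyp}\label{hyp:init}
For all $K$, we have $N^K_M(0)=1$ and $\E\big[(X^K_R(0)-x^\star_R)^2\big]\le C/K$.
\end{hyp}

This is weaker than the condition $|X^K_R(0)-x^\star_R|\le C/K$ a.s.\ of
\cite{BEM}.

\begin{theorem}\label{thm:branch}
Under Assumption~\ref{hyp:init}, for all $K\ge1$, $n\ge1$ and $\eta\in(0,1/2]$,
\[
\P\bigg(\sup_{t\le T^K_M(n)}\Big|\frac{N^K_M(t)}{Z(t)}-1\Big|>\eta\,;\,W>0\bigg)
\le\frac{C}{\eta^{1/4}}\Big(\frac nK\Big)^{1/8}.
\]
\end{theorem}

This contains both parts of \cite[Theorem 2.2]{BEM}. Indeed, the bounds there
include the terms $\eta^{-1/4}(n\log K/K)^{1/10}$ and
$\eta^{-1/4}(\log K\sqrt{n/K})^{1/10}$ respectively. For $K\ge2$, each of these
is at least a constant times $\min\{1,\eta^{-1/4}(n/K)^{1/8}\}$.

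The proof rests on one lemma, which controls both populations through
\[
H^K(t)=e^{-\rs t}\,|N^K_M(t)-Z(t)|+|X^K(t)-x^\star| .
\]

\begin{lemma}\label{lem:H}
Under Assumption~\ref{hyp:init}, for all $K\ge1$, $t\ge0$ and $\eps\in(0,1]$,
\[
\P\Big(\sup_{s\le t}H^K(s)>\eps\Big)\le\frac C\eps\Big(\frac{e^{\rs t}}K\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
We may suppose that $e^{\rs t}\le K$ and, after replacing $\eps$ by $\rho\eps$,
that $\eps\le\rho$. Let $\sigma=\inf\{s\ge0:H(s)>\eps\}$. For $s<\sigma$ we have
$X(s)\in B$ and $N_M(s)\le(1+\overline W)e^{\rs s}$. Since $N_M(0)=1$ and the
jumps have size one,
\begin{equation}\label{eq:apriori}
N_M(s\wedge\sigma)\le(2+\overline W)\,e^{\rs s}\qquad\text{for all }s\ge0 .
\end{equation}

\emph{Residents.} Put $U=X_R-x^\star_R$. By $G_R(x^\star)=0$, the mean value
theorem and \eqref{eq:B}, the drift of $U^2$ before $\sigma$ is
\[
2U\,G_R(X)+\frac{X_R\,(b_R+d_R)(X)}K
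\le\frac{\rs}2U^2+C|U|X_M+\frac CK
\le\rs U^2+CX_M^2+\frac CK .
\]
Apply \eqref{eq:dynkin} to $e^{-\rs s}U(s)^2$ and use \eqref{eq:apriori}. For
$s\le t$ this gives
\[
e^{-\rs s}\,\E\,U(s\wedge\sigma)^2
\le\frac CK+C\int_0^s\Big(\frac{e^{\rs u}}{K^2}+\frac{e^{-\rs u}}K\Big)du\le\frac CK .
\]
Also $\E X_M(s\wedge\sigma)^2\le Ce^{2\rs s}/K^2\le Ce^{\rs s}/K$. Hence
\begin{equation}\label{eq:L2}
\E\,|X(s\wedge\sigma)-x^\star|^2\le Ce^{\rs s}/K\qquad(s\le t).
\end{equation}

\emph{Mutants.} Put $D=N_M-Z$, $\Delta_b=N_Mb_M(X)-Zb_\star$ and
$\Delta_d=N_Md_M(X)-Zd_\star$. The process $D$ jumps by $\sgn\Delta_b$ at rate
$|\Delta_b|$, and by $-\sgn\Delta_d$ at rate $|\Delta_d|$. It takes integer
values, so the drift of $|D|$ is
\[
\begin{cases}
\sgn(D)(\Delta_b-\Delta_d)=\rs|D|+\sgn(D)\,N_M\,(F_M(X)-\rs)&\text{if }D\ne0,\\[2pt]
|\Delta_b|+|\Delta_d|=N_M\big(|b_M(X)-b_\star|+|d_M(X)-d_\star|\big)&\text{if }D=0.
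\end{cases}
\]
Before $\sigma$, both expressions are at most $\rs|D|+CN_M|X-x^\star|$. Apply
\eqref{eq:dynkin} to $e^{-\rs s}|D(s)|$, and then use \eqref{eq:apriori}, the
Cauchy--Schwarz inequality and \eqref{eq:L2}:
\[
\E\big[e^{-\rs(t\wedge\sigma)}|D(t\wedge\sigma)|\big]
\le C\int_0^t\E\big[(2+\overline W)\,|X(s\wedge\sigma)-x^\star|\big]\,ds
\le C\Big(\frac{e^{\rs t}}K\Big)^{1/2}.
\]
Together with \eqref{eq:L2}, this yields
$\E H(t\wedge\sigma)\le C(e^{\rs t}/K)^{1/2}$. On $\{\sigma\le t\}$ we have
$H(t\wedge\sigma)\ge\eps$ by right continuity, and Markov's inequality finishes
the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:branch}]
Let $\delta=\eta^{-1/2}(n/K)^{1/4}$. We must bound the probability by
$C\sqrt\delta$, so we may suppose that $\delta<1$. Let
$S=\inf\{s:W(s)<\delta\}$. Optional stopping gives
$\E[W;S<\infty]=\E[W(S);S<\infty]\le\delta$, and the density in \eqref{eq:lawW}
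is at most $1$. Therefore
\[
\P(S<\infty\,;\,W>0)\le\P(0<W\le\sqrt\delta)+\P(S<\infty\,;\,W>\sqrt\delta)
\le2\sqrt\delta .
\]
Define $t$ by $e^{\rs t}=2n/\delta$. By Lemma~\ref{lem:H},
\[
\P\Big(\sup_{s\le t}H(s)>\eta\delta\Big)
\le\frac C{\eta\,\delta^{3/2}}\Big(\frac nK\Big)^{1/2}=C\sqrt\delta .
\]
Suppose that $S=\infty$ and $\sup_{s\le t}H(s)\le\eta\delta$. Then
$|N_M(s)/Z(s)-1|\le H(s)/W(s)\le\eta$ for all $s\le t$. In particular
$N_M(t)\ge Z(t)/2\ge\delta e^{\rs t}/2=n$, so $T^K_M(n)\le t$, and the event in
the theorem does not occur.
\end{proof}

\section{Comparison with the dynamical system}\label{sec:dyn}

We now allow any small positive initial density of mutants. As in \cite{BEM}, the
initial resident error must be small compared with the inverse of the duration of
the invasion. We measure both requirements by
\[
\ell(x)=|x-x^\star|+|x_R-x^\star_R|\,|\log x_M|\quad\text{for }x\in(0,\infty)^2,
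\qquad\ell(x)=\infty\quad\text{otherwise}.
\]

\subsection{The flow and its hitting times}

Let $\tau_M(x,v)=\inf\{t\ge0:\phi_M(x,t)\ge v\}$. Call a level $v>0$
\emph{admissible} if there are $\ell_v\in(0,v)$, $\kappa_v>0$ and a compact set
$Q_v$ such that, whenever $\ell(x)\le\ell_v$, the time $\tau_M(x,v)$ is finite
and
\begin{equation}\label{eq:adm}
\phi(x,t)\in Q_v,\qquad F_M(\phi(x,t))\ge\kappa_v\qquad
\text{for all }t\le\tau_M(x,v).
\end{equation}
Let $\hat v$ be the supremum of the admissible levels. Every $v\in(0,\hat v)$ is
admissible.

The results of \cite{BEM} are stated for levels below a number $v_\star$. By the
definition of $v_\star$, for each $v<v_\star$ there is $\kappa>0$ such that, from
every $x\in(0,\infty)^2$ close enough to $x^\star$, the function
$\phi_M(x,\cdot)$ reaches $v$ before $F_M(\phi(x,\cdot))$ falls to $\kappa$.
Assumption~3.1 of \cite{BEM} requires the trajectories that start near $x^\star$
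to stay in one bounded set. So in the setting of \cite{BEM} every
$v\in(0,v_\star)$ is admissible, that is,
\begin{equation}\label{eq:vstar}
v_\star\le\hat v .
\end{equation}

\begin{prop}\label{prop:tau}
We have $\hat v>0$. There is a continuous function $\tau:[0,\hat v)\to\R$ with
$\tau(0)=0$ such that, for every $v_1\in(0,\hat v)$,
\[
\sup_{x_M\le w\le v_1}\Big|\tau_M(x,w)-\frac1{\rs}\log\frac w{x_M}-\tau(w)\Big|
\longrightarrow0\qquad\text{as }\ell(x)\to0 .
\]
\end{prop}

After the substitution $u=\phi_M(x,t)$, this gives
\begin{equation}\label{eq:tau}
\tau(v)=\lim_{\ell(x)\to0}\int_{x_M}^v
\Big(\frac1{F_M(\phi(x,\tau_M(x,u)))}-\frac1{\rs}\Big)\frac{du}u ,
\end{equation}
so $\tau$ is the function of \cite{BEM}. The proof uses three lemmas. The first
describes the flow near $x^\star$.

\begin{lemma}\label{lem:exit}
There are $0<\ell_0<u_0\le\rho^2/16$ with the following property. If
$\ell(x)\le\ell_0$ and $\varphi=\phi(x,\cdot)$, then $\tau_M(x,u_0)<\infty$, and
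for $t\le\tau_M(x,u_0)$ we have $|\varphi(t)-x^\star|\le\rho/2$ and
\[
|\varphi(t)-x^\star|+\Big|\rs t-\log\frac{\varphi_M(t)}{x_M}\Big|
\le C\big(\ell(x)+\varphi_M(t)\big).
\]
\end{lemma}

\begin{proof}
Put $h=|\varphi-x^\star|$ and $a=|x_R-x^\star_R|$. For $y\in B$, Taylor's formula
gives
\[
G_R(y)=\partial_RG_R(x^\star)(y_R-x^\star_R)+O\big((y_R-x^\star_R)^2+y_M\big),
\qquad G_M(y)=O(y_M).
\]
Since $\partial_RG_R(x^\star)\le0$, there is a constant $C_0$ such that
$h'\le C_0(h^2+\varphi_M)$ almost everywhere while $\varphi\in B$. Let
$A=2+4C_0/\rs$, and take $\ell_0<u_0\le\rho^2/16$ so small that
\[
2\ell_0+Au_0\le\rho/2,\qquad 2A^2u_0\le1,\qquad16C_0\ell_0\le\rs .
\]
At time $0$ we have $\varphi_M<u_0$ and $h<2a+A\varphi_M$. Let $\theta$ be the
first time at which one of these inequalities fails. Up to $\theta$ we have
$h\le\rho/2$, hence $\varphi_M'\ge\rs\varphi_M/2$. It follows that
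$\theta\le2|\log x_M|/\rs$ and that
\begin{equation}\label{eq:int0}
at\le\frac2{\rs}\,\ell(x),\qquad
\int_0^t\varphi_M\le\frac2{\rs}\,\varphi_M(t)\qquad(t\le\theta).
\end{equation}
On $[0,\theta]$ we also have $h^2\le8a^2+2A^2\varphi_M^2\le8a^2+\varphi_M$. Thus
\[
h(\theta)\le a+x_M+8C_0a^2\theta+\frac{4C_0}{\rs}\varphi_M(\theta)
\le2a+(A-1)\varphi_M(\theta).
\]
The second inequality defining $\theta$ still holds at $\theta$, so
$\theta=\tau_M(x,u_0)$. This proves the bounds on $h$. Finally,
\[
\Big|\rs t-\log\frac{\varphi_M(t)}{x_M}\Big|
\le\int_0^t|\rs-F_M(\varphi)|\le C\int_0^t(2a+A\varphi_M),
\]
and \eqref{eq:int0} gives the remaining bound.
\end{proof}

By \eqref{eq:B}, the level $u_0$ is admissible, so $\hat v>0$. From now on we take
$\ell_v\le\ell_0$. If $v$ is admissible and $\ell(x)\le\ell_v$, then
$\varphi=\phi(x,\cdot)$ satisfies $\varphi_M'\ge\kappa_v\varphi_M$ up to
$\tau_M(x,v)$. Hence
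\begin{equation}\label{eq:int}
\int_0^{\tau_M(x,v)}\sqrt{\varphi_M(t)}\,dt\le\frac{2\sqrt v}{\kappa_v},\qquad
\int_0^{\tau_M(x,v)}\frac{dt}{\varphi_M(t)}\le\frac1{\kappa_vx_M}.
\end{equation}

The next lemma is the key step. For $y\in\R_+^2$ define
\[
V_x(t,y)=p^2+q^2,\qquad
p=\frac{y_R-\varphi_R(t)}{\sqrt{\varphi_M(t)}},\qquad
q=\frac{y_M}{\varphi_M(t)}-1 .
\]
A dot denotes the derivative along the flow, $\partial_t+G(y)\cdot\nabla_y$.

\begin{lemma}\label{lem:V}
Let $v$ be admissible, $\ell(x)\le\ell_v$ and $t\le\tau_M(x,v)$. If
$V_x(t,y)\le1$, then $|y|\le C_v$ and
\[
\dot V_x(t,y)\le C_v\sqrt{\varphi_M(t)}\;V_x(t,y).
\]
\end{lemma}

\begin{proof}
Since $\varphi_M\le v$,
\begin{equation}\label{eq:tube}
|y-\varphi|=\sqrt{\varphi_M}\,|p|+\varphi_M|q|\le C_v\sqrt{\varphi_MV_x}.
\end{equation}
As $\varphi\in Q_v$, this bounds $|y|$. By the mean value theorem, there is a
point $z$ of the segment $[\varphi,y]$ such that
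\[
\dot p=\Big(\partial_RG_R(z)-\frac12F_M(\varphi)\Big)p
+\partial_MG_R(z)\sqrt{\varphi_M}\,q,\qquad
\dot q=(1+q)\big(F_M(y)-F_M(\varphi)\big).
\]
Using \eqref{eq:tube} and $|q|\le1$, we obtain
\[
\dot V_x\le\big(2\partial_RG_R(z)-F_M(\varphi)\big)\,p^2+C_v\sqrt{\varphi_M}\,V_x .
\]
If $\varphi_M\le u_0$, then $|\varphi-x^\star|\le\rho/2$ by Lemma~\ref{lem:exit},
and $|y-\varphi|\le2\sqrt{u_0}\le\rho/2$. So $\varphi$ and $z$ lie in $B$, and the
coefficient of $p^2$ is nonpositive by \eqref{eq:B}. If $\varphi_M>u_0$, this
coefficient is at most $C_v\le C_v\sqrt{\varphi_M/u_0}$.
\end{proof}

The last lemma turns a bound on a ratio into a bound on hitting times.

\begin{lemma}\label{lem:times}
Let $v$ be admissible, $\ell(x)\le\ell_v$ and $\eta\in(0,1/2]$. Let $f$ be a
function such that $|f(t)/\phi_M(x,t)-1|\le\eta$ for $0\le t\le\tau_M(x,v)$.
Then, for $0<w\le(1-\eta)v$,
\[
\big|\inf\{t\ge0:f(t)\ge w\}-\tau_M(x,w)\big|\le2\eta/\kappa_v .
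\]
\end{lemma}

\begin{proof}
We have $f<w$ before time $\tau_M(x,w/(1+\eta))$, and $f\ge w$ at time
$\tau_M(x,w/(1-\eta))$. By \eqref{eq:adm}, the slope of $\log\phi_M(x,\cdot)$ is
at least $\kappa_v$. So each of these two times differs from $\tau_M(x,w)$ by at
most $|\log(1-\eta)|/\kappa_v\le2\eta/\kappa_v$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tau}]
Fix $v\in(v_1,\hat v)$. For $\ell(x)\le\ell_v$, define a continuous function on
$[0,v_1]$ by
\[
R_x(w)=\tau_M(x,w)-\frac1{\rs}\log\frac w{x_M}\quad\text{if }w\ge x_M,
\qquad R_x(w)=0\quad\text{otherwise}.
\]
We show that, for all small enough $u>0$,
\begin{equation}\label{eq:cauchy}
\sup_{[0,v_1]}|R_x-R_{x'}|\le C_v\sqrt u\qquad\text{whenever }\ell(x),\ell(x')\le u .
\end{equation}
Then $R_x$ converges uniformly as $\ell(x)\to0$, and its limit $\tau$ has the
required properties.

On $[0,u]$, both $|R_x|$ and $|R_{x'}|$ are at most $Cu$, by
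Lemma~\ref{lem:exit}. Let $z=\phi(x,\tau_M(x,u))$ and $z'=\phi(x',\tau_M(x',u))$.
We have $z_M=z'_M=u$, and by the same lemma both points are within $Cu$ of
$x^\star$. Hence $\ell(z)\le Cu(1+|\log u|)\le\ell_v$ and $V_z(0,z')\le Cu$.
Lemma~\ref{lem:V}, \eqref{eq:int} and Gronwall's lemma give
\[
V_z\big(t,\phi(z',t)\big)\le C_vu
\]
as long as $t\le\tau_M(z,v)$ and the left side has not exceeded $1$. When
$C_vu<1$, the bound therefore holds on all of $[0,\tau_M(z,v)]$. Now apply
Lemma~\ref{lem:times} with starting point $z$, $f=\phi_M(z',\cdot)$ and
$\eta=\sqrt{C_vu}$. It gives $|\tau_M(z,w)-\tau_M(z',w)|\le C_v\sqrt u$ for
$w\in[u,v_1]$. For these $w$,
\[
R_x(w)-R_{x'}(w)=R_x(u)-R_{x'}(u)+\tau_M(z,w)-\tau_M(z',w),
\]
and \eqref{eq:cauchy} follows.
\end{proof}

\subsection{Error bound for the stochastic process}

\begin{theorem}\label{thm:dyn}
Let $v\in(0,\hat v)$, $K\ge1$ and $\eta\in(0,1]$. If $X^K(0)=x$ is deterministic
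and $\ell(x)\le\ell_v$, then
\[
\P\bigg(\sup_{t\le\tau_M(x,v)}\Big|\frac{X^K_M(t)}{\phi_M(x,t)}-1\Big|>\eta\bigg)
\le\frac{C_v}{\eta^2Kx_M}.
\]
\end{theorem}

Theorem~3.6 of \cite{BEM} gives a bound of order $(Kx_M)^{-1/2}$, for fixed
$\eta$ and $v<v_\star$, along a sequence of initial conditions with
$\ell(x)\to0$. It follows from Theorem~\ref{thm:dyn}, by \eqref{eq:vstar} and
$Kx_M\ge1$. The finitely many terms with $\ell(x)>\ell_v$ are absorbed in the
constant.

\begin{proof}
Let $\varphi=\phi(x,\cdot)$, $T=\tau_M(x,v)$ and $Y(t)=V_x(t,X(t))$, so that
$Y(0)=0$. Let $\sigma=\inf\{t\le T:Y(t)>\eta^2\}$, with
$\inf\emptyset=\infty$. The function $V_x(t,\cdot)$ is a quadratic polynomial in
$y_R$ plus a quadratic polynomial in $y_M$. So the drift of $Y$ is exactly
\[
\dot V_x(t,X)+\frac{X_R\,(b_R+d_R)(X)}{K\varphi_M}
+\frac{X_M\,(b_M+d_M)(X)}{K\varphi_M^2}.
\]
Before $\sigma$, Lemma~\ref{lem:V} applies and $X_M\le2\varphi_M$. The drift is
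then at most $C_v\sqrt{\varphi_M}\,Y+C_v/(K\varphi_M)$. Apply \eqref{eq:dynkin} to
$Y(t)\exp\big(-C_v\int_0^t\sqrt{\varphi_M}\big)$ and use both bounds in
\eqref{eq:int}. We get
\[
\eta^2\,\P(\sigma\le T)\le\E\,Y(T\wedge\sigma)\le\frac{C_v}{Kx_M}.
\]
Since $(X_M/\varphi_M-1)^2\le Y$, this proves the theorem.
\end{proof}

\section{Hitting times of thresholds}\label{sec:hit}

We obtain the main theorem by joining the two approximations at a deterministic
time.

\begin{theorem}\label{thm:hit}
Suppose that Assumptions~\ref{hyp:rates} and~\ref{hyp:init} hold. Let
$\zeta_K\to\infty$ with $\zeta_K/K\to v\in[0,\hat v)$, and let $\tau$ be the
continuous function of Proposition~\ref{prop:tau}. For every $\eps>0$,
\[
\lim_{K\to\infty}\P\bigg(\Big|T^K_M(\zeta_K)-\frac1{\rs}\log\frac{\zeta_K}W-\tau(v)\Big|
\ge\eps\,;\,W>0\bigg)=0 .
\]
\end{theorem}

By \eqref{eq:vstar}, this covers the whole range $v\in[0,v_\star)$ of
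\cite[Theorem 4.1]{BEM}. Given survival, $W$ is exponential, so the fluctuations
of the hitting time have a Gumbel limit.

\begin{proof}
Fix $v<v_1<v_2<\hat v$. Choose $\eta\in(0,1/2]$ such that $v_1\le(1-\eta)v_2$ and
$2\eta/\kappa_{v_2}\le\eps/2$. Take $K$ so large that $1\le\zeta_K\le v_1K$.
Define $s_K$ by $e^{\rs s_K}=\sqrt{\zeta_K}$, and let $x^K=X^K(s_K)$.

Since $e^{\rs s_K}=O(\sqrt K)$, Lemma~\ref{lem:H} shows that
$\sup_{s\le s_K}H^K(s)\le K^{-1/8}$ with probability $1-O(K^{-1/8})$.
Consequently, in probability on $\{W>0\}$,
\begin{equation}\label{eq:three}
\frac{Kx^K_M}{\sqrt{\zeta_K}}\to W,\qquad\ell(x^K)\to0,\qquad
\frac1{\zeta_K}\sup_{s\le s_K}N^K_M(s)\to0 .
\end{equation}
The first limit follows from $W(s_K)\to W$. The second follows from
$\ell(x^K)\le K^{-1/8}(1+\log K)$, which holds for large $K$ once $x^K_M\ge1/K$.
The third follows from $N^K_M(s)\le(1+\overline W)\sqrt{\zeta_K}$ for $s\le s_K$.

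Condition on $\{x^K=x\}$, where $\ell(x)\le\ell_{v_2}$ and
$Kx_M\ge\zeta_K^{1/4}$. This event belongs to $\mathcal F_{s_K}$, so
$N^K(s_K+\cdot)$ solves \eqref{eq:model} from $Kx$, driven by the shifted Poisson
measures. By Theorem~\ref{thm:dyn}, with conditional probability at least
$1-C_{v_2}\eta^{-2}\zeta_K^{-1/4}$ the function $f=X^K_M(s_K+\cdot)$ satisfies the
hypothesis of Lemma~\ref{lem:times} at level $v_2$. In that case $f$ reaches
$\zeta_K/K$ at a time within $\eps/2$ of $\tau_M(x,\zeta_K/K)$.

By \eqref{eq:three}, outside a subset of $\{W>0\}$ of vanishing probability,
$x^K$ meets these two conditions and the level $\zeta_K$ has not been reached by
time $s_K$. Hence
\[
\P\Big(\big|T^K_M(\zeta_K)-s_K-\tau_M(x^K,\zeta_K/K)\big|>\eps/2\,;\,W>0\Big)
\longrightarrow0 .
\]
Finally, Proposition~\ref{prop:tau} and \eqref{eq:three} give
\begin{align*}
s_K+\tau_M(x^K,\zeta_K/K)
&=\frac1{\rs}\log\frac{\zeta_K}{Kx^K_M/\sqrt{\zeta_K}}+\tau(\zeta_K/K)+o(1)\\
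&=\frac1{\rs}\log\frac{\zeta_K}W+\tau(v)+o(1),
\end{align*}
where $o(1)$ tends to $0$ in probability on $\{W>0\}$.
\end{proof}

\begin{remark}
In \cite{BEM}, the function $\tau$ is also described as increasing. This plays no
part in the convergence, and it can fail under the hypotheses of that paper, as
Section~\ref{sec:auto} shows. Proposition~\ref{prop:tau} does imply that
$\tau(v)+\rs^{-1}\log v$ is nondecreasing. By \eqref{eq:tau}, $\tau$ itself is
nondecreasing when $F_M\le\rs$ along the invasion.
\end{remark}

\section{Examples: self-regulated mutants and epidemics}

\subsection{Mutants that do not feel the residents}\label{sec:auto}

If $F_M(x)=f(x_M)$, then \eqref{eq:tau} becomes
\[
\tau(v)=\int_0^v\Big(\frac1{f(u)}-\frac1{\rs}\Big)\frac{du}u ,
\]
in agreement with the one-type result of \cite{BCK}. Logistic competition,
$f(u)=\rs-cu$, gives $\tau(v)=-\rs^{-1}\log(1-cv/\rs)$.

Now take $b_R=1$, $d_R=x_R$, $b_M=1+x_M$ and $d_M=2x_M^2$, so that the mutants
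cooperate at low density. Here $x^\star_R=\rs=1$, the flow is bounded, and
$v_\star=\hat v=1$. Since $f(u)=1+u-2u^2>\rs$ on $(0,1/2)$, the function $\tau$ is
strictly decreasing on $[0,1/2]$.

\subsection{The SIR epidemic}

Let the residents be the susceptibles and the mutants the infectives. The rates
are $b_R=0$, $d_R=\beta x_M$, $b_M=\beta x_R$ and $d_M=\gamma$, with
$\beta>\gamma>0$, and $\N^d_R=\N^b_M$. At $x^\star=(1,0)$ we have
$\partial_RF_R(x^\star)=0$ and $\rs=\beta-\gamma$.

The flow preserves $x_M-g(x_R)$, where $g(y)=1-y+(\gamma/\beta)\log y$. This
quantity tends to $0$ as $x\to x^\star$, and $g$ is decreasing on
$[\gamma/\beta,\infty)$. So every level below the epidemic peak $g(\gamma/\beta)$
is admissible. Let $g^{-1}$ be the inverse of this branch of $g$. Taking
$x_R=g^{-1}(x_M)$ in \eqref{eq:tau}, we find
\[
\tau(v)=\int_0^v\Big(\frac1{\beta g^{-1}(u)-\gamma}-\frac1{\beta-\gamma}\Big)
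\frac{du}u>0\qquad\text{for }0<v<g(\gamma/\beta).
\]
By Theorem~\ref{thm:hit}, the ratio $N^K_M/Z$ at time $T^K_M(vK)$ converges to
$e^{-\rs\tau(v)}<1$ in probability on $\{W>0\}$. The range $n=o(K)$ obtained from
Theorem~\ref{thm:branch} therefore cannot be enlarged in general.

\end{document}
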